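\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On gradient estimates for ratios of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the ratio of two harmonic functions in the unit ball of $\R^n$ with the same zero set $Z$, and let $A=2+H^{n-1}(Z)$. In every dimension we bound the gradient and all higher derivatives of $\log|f|$ in terms of $A$ alone, with a constant that grows subexponentially. The proof rests on a quantitative Brelot--Choquet theorem for power series. As a consequence, entire harmonic functions of slow transcendental growth are determined by their zeros. We also prove the sharp estimate $\|\nabla\log|f|\|_{L^2(B_{1/2})}\le CA$ in every dimension. In the plane we describe all harmonic functions with a given zero set by a Herglotz formula and find the best constant: if $Z$ has $m$ connected components, then $|\nabla\log|f|(z)|\le 4(m+1)/(1-|z|^2)$. Whether the pointwise constant is linear in $A$ for $n\ge3$ remains open.
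\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
A positive harmonic function in the unit ball $B\subset\R^n$ has bounded logarithmic gradient in $B_{1/2}$. Mangoubi \cite{M} found a version of this fact for functions that change sign. Let $u$ and $v$ be non-zero harmonic functions with a common nodal set $Z=Z(u)=Z(v)$. Logunov and Malinnikova \cite{LM1} proved that $f=u/v$ extends across $Z$ as a real analytic function without zeros. We always choose the sign so that $f>0$. The following theorem was obtained in \cite{LM1} for $n=3$ and in \cite{LM2} for all $n$; the planar gradient estimate is due to Mangoubi.

\begin{theorem*}[Logunov, Malinnikova]
There is a constant $C_Z$, depending on the set $Z$, such that $\sup_{B_{1/2}}|D^\alpha f|\le \alpha!\,C_Z^{|\alpha|+1}\inf_{B_{1/2}}f$ for every multi-index $\alpha$.
\end{theorem*}

An estimate of this kind can be rescaled, or applied to a family of functions, only if one knows which features of $Z$ enter the constant and how. This question goes back to \cite{M}. In the plane it was shown in \cite{LM2}, by compactness, that the number of nodal domains or the length of $Z$ suffices. In higher dimensions F.~Lin and Z.~Lin \cite{LL} controlled the Harnack constant and a H\"older norm of $f$ by the frequency. Gradient estimates that depend only on the frequency were proved, for equations with variable coefficients, by Terracini, Tortone and Vita \cite{TTV} in dimension two. Fioravanti \cite{F} treats nodal sets with a product structure. We know of no published gradient estimate of this type for general nodal sets when $n\ge3$, and of no explicit one when $n=2$.

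Throughout the paper $n\ge2$, the letters $C$ and $c$ denote positive constants that depend only on $n$, and
\[
A=2+H^{n-1}(Z)<\infty .
\]
The functions $e^{\pm Nx_1}\sin Nx_2$ show that the gradient of $\log f$ may be of order $A$. Our first result bounds all derivatives of $\log f$ in terms of $A$. It also quantifies the observation of \cite{LM1} that real zeros of a harmonic function determine its complex zeros near the real space.

\begin{theorem}\label{th:point}
Let $u$ and $v$ be harmonic in $B\subset\R^n$ with $Z(u)=Z(v)=Z$, and put
\[
\rho=\exp\left(-CA^{2/3}\log A\right).
\]
For every $x\in B_{1/2}$ the ratio $f$ extends to a holomorphic function without zeros in the complex ball of radius $\rho$ centered at $x$, and
\[
|D^\alpha\log f(x)|\le\alpha!\,\rho^{-|\alpha|},\qquad |\alpha|\ge1 .
\]
\end{theorem}

By a theorem of Murdoch \cite{Mur}, a harmonic polynomial is determined by its nodal set up to a constant factor. Theorem \ref{th:point} carries this over to transcendental functions.

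\begin{corollary}\label{c:entire}
Let $v$ be a non-zero harmonic function in $\R^n$ such that $\log\max_{B_r}|v|=O((\log r)^\beta)$ as $r\to\infty$ for some $\beta<5/2$. Then every harmonic function $u$ in $\R^n$ with $Z(u)=Z(v)$ is a constant multiple of $v$.
\end{corollary}

We expect the true bound for $|\nabla\log f|$ to be $CA$. For $n\ge3$ we do not prove this pointwise, but we do prove it in the mean.

\begin{theorem}\label{th:mean}
Under the assumptions of Theorem \ref{th:point},
\[
\int_{B_{1/2}}\left(|\nabla\log f|^2+|\nabla^2\log f|\right)\le CA^2 .
\]
\end{theorem}

The example above shows that the order $A^2$ cannot be improved. In the plane we solve the problem completely. The relevant parameter turns out to be the number of connected components of $Z$. In particular, all connected nodal sets share one constant, however many nodal domains they bound.

\begin{theorem}\label{th:plane}
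Let $u$ and $v$ be harmonic in the unit disc $\D$, and suppose that $Z(u)=Z(v)$ has $m$ connected components. Then
\[
|\nabla\log f(z)|\le\frac{4(m+1)}{1-|z|^2}\qquad\&\qquad
\frac{f(z)}{f(0)}\le\left(\frac{1+|z|}{1-|z|}\right)^{2(m+1)} .
\]
Both inequalities are sharp for every $m\ge0$.
\end{theorem}

It is asked in \cite{LM1} when a non-constant positive ratio exists and how many such ratios there can be. Theorem \ref{th:herglotz} below, from which we derive Theorem \ref{th:plane}, answers this question for simply connected planar domains.

\subsection{Outline of the proof}
The ratio $f$ is meromorphic in a complex ball of fixed size. The difficulty is that its poles may come very close to the real space. They form a part of the complex zero set of $v$ with no real points, and this gives a factorization $v=gh$ in which $g$ is positive on $\R^n$. For polynomials such a factorization is forbidden by the theorem of Brelot and Choquet \cite{BC}, which is also the starting point of \cite{LM1}. Render \cite{R} extended their orthogonality argument to entire $h$ and polynomial $g$. In our setting neither factor is a polynomial, and we replace the degree by the central index of the power series. We use orthogonality twice. First we show that the central index of $g$ is controlled by the \emph{increments} of the central index of $v$, so that it becomes small after a moderate number of scales. Then we show that it cannot keep a positive value for long. Theorem \ref{th:point} follows in Section \ref{s:factor}.

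For Theorem \ref{th:mean} we integrate $\Delta u/(u+i\varepsilon)=0$ along lines. On each line the real part of the integral of $u''/(u+i\varepsilon)$ is, up to an admissible error, a positive interaction between the zeros in the upper and in the lower half-plane. This interaction controls the contribution of the non-real zeros to $u'/u$, while the real zeros cancel in the ratio. See Section \ref{s:mean}.

In Section \ref{s:plane} we show that all planar harmonic functions with a given nodal set factor through one meromorphic function. This is in the spirit of Stephenson's theory of analytic functions sharing level curves \cite{S}, a local form of which is used in \cite{LM2}. The ratio of two extremal functions of the family is $|e^{L}|^2$, where $L$ maps the disc into a strip. The Schwarz lemma and convexity finish the proof.

\section{Holomorphic extension of harmonic functions}

We write $B_r$ and $\BB_r$ for the balls of radius $r$ centered at the origin in $\R^n$ and in $\C^n$, and we fix $R=20n$. For $N\ge2$ let $\HH_N$ be the class of non-zero real harmonic functions $w$ in $B_R$ that extend holomorphically to $\BB_R$ with
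\[
\sup_{\BB_R}|w|\le e^N\sup_{B_1}|w| .
\]
All our estimates in higher dimensions are proved for this class. The following recent theorem \cite{W}, which sharpens the almost linear bound of \cite{LPS}, is used only to replace $N$ by $A$. It is stated there for $n\ge3$; the planar case follows by adding a variable.

\begin{theorem*}[Wang]
If $w$ is a non-zero harmonic function in $B_4$ and $w(0)=0$, then
\[
\log\frac{\sup_{B_1}|w|}{\sup_{B_{1/2}}|w|}\le C\,H^{n-1}(Z(w)\cap B_2).
\]
\end{theorem*}

\begin{lemma}\label{l:reduce}
Let $x_0\in B_{1/2}$ and $s=1/(400R)$. If $w$ is harmonic in $B$ and $Z(w)=Z$, then $w(x_0+s\,\cdot)\in\HH_N$ with $N=CA$.
\end{lemma}

\begin{proof}
The Poisson integral extends $w$ to the complex ball of radius $1/400$ about $x_0$, and the extension is bounded by $C\sup_{B(x_0,1/200)}|w|$. So it suffices to bound this supremum by $e^{CA}\sup_{B(x_0,s)}|w|$. If $Z$ does not meet $B(x_0,1/100)$, we use the classical Harnack inequality. Otherwise take $p\in Z\cap B(x_0,1/100)$. Wang's theorem gives
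\[
\sup_{B(p,1/10)}|w|\le e^{CA}\sup_{B(p,1/20)}|w| .
\]
By the three balls inequality the last supremum is at most
\[
C\Big(\sup_{B(x_0,s)}|w|\Big)^{c}\Big(\sup_{B(p,1/10)}|w|\Big)^{1-c},
\]
and the claim follows.
\end{proof}

We also need the following standard inequality of Cartan--Remez type, see for example \cite{B}.

\begin{lemma}\label{l:remez}
Let $p$ be holomorphic in $\BB_R$, and suppose that $M=\sup_{\BB_R}|p|$ satisfies $0<M\le e^K\sup_{\BB_1}|p|$ with $K\ge1$. Then
\[
\left|\{x\in B_{R/2}:|p(x)|<e^{-\lambda K}M\}\right|\le Ce^{-c\lambda},\qquad\lambda>0 .
\]
\end{lemma}

\section{Positive factors of harmonic functions}\label{s:factor}

The aim of this section is the next proposition, from which we deduce Theorem \ref{th:point}. The numerator in it is not assumed to be harmonic.

\begin{prop}\label{p:poles}
Let $v\in\HH_N$. Suppose that $u$ is holomorphic in $\BB_R$ and real on $B_R$, and that $u/v$ extends to a real analytic function on $B_R$. Then $u/v$ is holomorphic in $\BB_\rho$, where $\rho=\exp(-CN^{2/3}\log N)$.
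\end{prop}

\subsection{Factorization}
We normalize $v$ by $\sup_{B_1}|v|=1$. Let $D$ be the polar divisor of the meromorphic function $u/v$. It is dominated by the zero divisor of $v$, it is invariant under complex conjugation, and it has no real points.

\begin{lemma}\label{l:factor}
In $\BB_{10}$ we have $v=gh$, where $g$ and $h$ are holomorphic, the zero divisor of $g$ is $D$, $g>0$ on $B_{10}$, and
\begin{equation}\label{eq:L1}
\big\|\log|p|\big\|_{L^1(\BB_{10})}\le CN\qquad\text{for }p=v,g,h .
\end{equation}
\end{lemma}

\begin{proof}
The subharmonic function $\log|v|$ is at most $N$, and its supremum over $B_1$ is zero. Hence its $L^1$ norm and its Riesz mass in $\BB_{20}$ are at most $CN$. Take any holomorphic function $g_0$ in $\BB_R$ with divisor $D$. The Riesz mass of $\psi=\log|g_0|$ in $\BB_{20}$ is also at most $CN$. Since $\psi$ is plurisubharmonic, the same bound holds for the total variations of the measures $\partial_j\bar\partial_k\psi$.

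Write $\psi=U+H$ in $\BB_{20}$, where $U$ is the Newtonian potential of the Riesz mass and $H$ is harmonic. Then $\|U\|_{L^1(\BB_{20})}\le CN$. Convolving with a radial bump function, we see that the harmonic functions $\partial_j\bar\partial_kH$ are bounded by $CN$ in $\BB_{15}$. The Poincar\'e lemma gives $i\partial\bar\partial H=d\beta$ in $\BB_{15}$ with a real one-form $\beta$ bounded by $CN$. Its $(0,1)$-part is $\bar\partial$-closed, so by H\"ormander's theorem it equals $\bar\partial\phi$ with $\|\phi\|_{L^2(\BB_{15})}\le CN$. Thus $\psi_1=U+2\Im\phi$ differs from $\psi$ by a pluriharmonic function, and $\|\psi_1\|_{L^1(\BB_{15})}\le CN$.

By the symmetry of $D$ the function $(\psi_1(z)+\psi_1(\bar z))/2$ has the same two properties. Therefore it equals $\log|g|$, where $g$ is holomorphic with divisor $D$ and $|g(\bar z)|=|g(z)|$. After multiplication by a unimodular constant $g$ is real on $B_{10}$. It has no real zeros, so we may take it positive. Finally we put $h=v/g$.
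\end{proof}

\subsection{Estimates of power series}
Let $S$ be the unit sphere of $\R^n$ with normalized surface measure. For $p=v,g,h$ we expand $p=\sum_kp_k$ into real homogeneous polynomials and set
\[
\|p_k\|=\max_S|p_k|,\qquad \mu_p(r)=\max_k\|p_k\|r^k .
\]
The central index $\nu_p(r)$ is the largest $k$ at which the maximum is attained. It is non-decreasing in $r$, and
\begin{equation}\label{eq:convex}
(s/r)^{\nu_p(r)}\le\mu_p(s)/\mu_p(r)\le(s/r)^{\nu_p(s)},\qquad r<s .
\end{equation}
We recall two classical inequalities:
\begin{equation}\label{eq:kellogg}
|\nabla p_k|\le k\|p_k\|\ \text{ in }\overline{B_1},\qquad\qquad
|p_k(z)|\le(2|z|)^k\|p_k\|\ \text{ in }\C^n .
\end{equation}
The first is due to Kellogg \cite{K}. For the second, restrict $p_k$ to a real plane containing $\Re z$ and $\Im z$, and apply the maximum principle in the variables $z_1\pm iz_2$. The second inequality and the Cauchy estimate give
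\begin{equation}\label{eq:sup}
\mu_p(r)\le\sup_{\BB_r}|p|\le2\mu_p(4r).
\end{equation}

By \eqref{eq:L1} we have $\sup_{\BB_8}|p|\le e^{CN}$ and $\sup_{\BB_1}|p|\ge e^{-CN}$. Hence $\mu_p(8)\le e^{CN}\mu_p(4)$, and \eqref{eq:convex} shows that $\nu_p(4)\le CN$. Replacing $N$ by $CN$, we assume from now on that
\[
\nu_p(4)\le N\qquad\text{for }p=v,g,h .
\]
If $r\le1$ and $k\ge\nu=\nu_p(2r)$, then $\|p_k\|r^k\le2^{\nu-k}\mu_p(r)$. Therefore
\begin{equation}\label{eq:sum}
\sum_k(k+1)\|p_k\|r^k\le CN^2\mu_p(r),\qquad r\le1 .
\end{equation}

The loss in the next lemma is governed by the central index of $g$, which may be much smaller than $N$.

\begin{lemma}\label{l:product}
If $4Rr\le1$ and $d=\nu_g(4Rr)\ge1$, then $\mu_g(r)\mu_h(r)\le N^{Cd}\mu_v(r)$.
\end{lemma}

\begin{proof}
By the Cauchy estimate there are $\theta\in S$ and $t\in\C$ with $|t|=r$ such that $|h(t\theta)|\ge\mu_h(r)$. By \eqref{eq:kellogg} and \eqref{eq:sum} the gradient of $x\mapsto h(tx)$ is at most $CN^2\mu_h(r)$ in $\overline{B_1}$. So $|h(tx)|\ge\mu_h(r)/2$ on a set $E\subset B_1$ with $|E|\ge cN^{-2n}$.

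By \eqref{eq:sup} and \eqref{eq:convex} the function $g(t\,\cdot)$ is bounded in $\BB_R$ by $2(4R)^d\mu_g(r)$, and its supremum over $\BB_1$ is at least $\mu_g(r)$. Lemma \ref{l:remez} with $K=Cd$ and $\lambda=C\log N$ gives a point $x\in E$ with $|g(tx)|\ge N^{-Cd}\mu_g(r)$. It remains to note that $|g(tx)h(tx)|=|v(tx)|\le CN^2\mu_v(r)$.
\end{proof}

\subsection{Two consequences of orthogonality}
Harmonicity enters only through the following fact: $v_k$ is orthogonal on $S$ to every polynomial of degree less than $k$. Let $T=N^{C_0}\ge4R$, where $C_0\ge1$ is a large constant chosen in the next proof, and put
\[
r_j=T^{-j},\qquad d_j=\nu_g(r_j),\qquad n_j=\nu_v(r_j),\qquad j\ge0 .
\]
The sequences $d_j$ and $n_j$ are non-increasing and bounded by $N$. Since $g(0)>0$, we have $d_j=0$ for large $j$. We want to estimate the first such $j$.

\begin{lemma}\label{l:first}
We have $\sum_{j\ge2}d_j\le6N$.
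\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:rec}
d_j\le\tfrac12d_{j-2}+n_{j-1}-n_{j+1},\qquad j\ge2 .
\end{equation}
We may assume that $d_j\ge1$. Consider
\[
I=\int_Sv(r_j\theta)h(r_j\theta)\,d\theta=\int_S\frac{v(r_j\theta)^2}{g(r_j\theta)}\,d\theta .
\]
By \eqref{eq:kellogg}, for $k\le N$ we have $|v_k|\ge\|v_k\|/2$ on a spherical cap of radius $1/(2N)$. The $v_k$ are mutually orthogonal, so $\int_Sv(r_j\theta)^2d\theta\ge cN^{1-n}\mu_v(r_j)^2$. Since $0<g(r_j\theta)\le CN^2\mu_g(r_j)$, we obtain
\[
I\ge N^{-C}\mu_v(r_j)^2/\mu_g(r_j).
\]
On the other hand, $r_j^{k+m}\le r_{j+1}^kr_{j-1}^m$ when $m\ge k$. Orthogonality and \eqref{eq:sum} give
\[
I=\sum_{m\ge k}r_j^{k+m}\int_Sv_kh_m\le CN^4\mu_v(r_{j+1})\mu_h(r_{j-1}).
\]
We estimate $\mu_h(r_{j-1})$ by Lemma \ref{l:product}, noting that $1\le\nu_g(4Rr_{j-1})\le d_{j-2}$. Comparison of the two bounds for $I$ yields
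\[
\frac{\mu_g(r_{j-1})}{\mu_g(r_j)}\le N^{C_1d_{j-2}}\,
\frac{\mu_v(r_{j-1})\,\mu_v(r_{j+1})}{\mu_v(r_j)^2},
\]
where $C_1$ does not depend on $C_0$. By \eqref{eq:convex} this implies
\[
T^{d_j}\le N^{C_1d_{j-2}}\,T^{n_{j-1}-n_{j+1}},
\]
which is \eqref{eq:rec} once $C_0\ge2C_1$. Summing \eqref{eq:rec}, we see that the finite number $\Sigma=\sum_{j\ge2}d_j$ satisfies $\Sigma\le\frac12(d_0+d_1+\Sigma)+n_1+n_2\le\frac12\Sigma+3N$.
\end{proof}

\begin{lemma}\label{l:second}
The sequence $d_j$ takes each value $d\ge1$ at most $Cd$ times.
\end{lemma}

\begin{proof}
Suppose that $d_{j-i}=d_{j+i}=d$ with $1\le i\le j$. We have to show that $i\le Cd$. The term of degree $d$ is maximal at both radii $T^{\pm i}r_j$, so
\[
\|g_k\|r_j^k\le T^{-i|k-d|}\mu_g(r_j)\qquad\text{for all }k .
\]
Let $m=\nu_h(r_j)$. We replace $g$ and $h$ by $g(r_j\,\cdot)/\mu_g(r_j)$ and $h(r_j\,\cdot)/\mu_h(r_j)$, and $v$ by their product. Then
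\[
\|g_d\|=\|h_m\|=1,\qquad \|h_k\|\le1\ \text{ for all }k,\qquad
\sum_{k\ne d}\|g_k\|\le\delta:=4T^{-i}.
\]
It follows that $|v_{m+d}-g_dh_m|\le\delta$ on $S$. As $d\ge1$, the polynomial $v_{m+d}$ is orthogonal to $h_m$, and hence $\int_Sg_dh_m^2\le\delta$. Positivity of $g$ gives $g_d\ge-\delta$ on $S$. Therefore
\[
\int_S|g_d|\,h_m^2\le3\delta .
\]

We have $|h_m|\ge1/2$ on a cap of radius $1/(2N)$. By \eqref{eq:kellogg}, Lemma \ref{l:remez} applies to $g_d$ with $K=Cd$. It shows that $|g_d|\ge N^{-Cd}$ on at least half of the part of $B_1$ that lies in the cone over this cap. By homogeneity the same inequality holds on at least half of the cap. Thus $N^{-Cd}\le12T^{-i}\le12N^{-i}$, and $i\le Cd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:poles}]
Let $j_0=\lceil N^{2/3}\rceil+1$. Lemma \ref{l:first} and monotonicity give $d_{j_0}\le6N^{1/3}$. By Lemma \ref{l:second} the sequence reaches zero after at most $Cd_{j_0}^2$ further steps. So $d_J=0$ for some $J\le CN^{2/3}$, which means that $\|g_k\|r_J^k\le g(0)$ for all $k$. For $|z|<r_J/4$ we get from \eqref{eq:kellogg}
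\[
|g(z)-g(0)|\le g(0)\sum_{k\ge1}(2|z|/r_J)^k<g(0).
\]
Hence $D$ does not meet the ball of radius $r_J/4=N^{-C_0J}/4$.
\end{proof}

\subsection{Proof of Theorem \ref{th:point}}
We rescale about the given point as in Lemma \ref{l:reduce}. The function $v$ and all the functions $u+tv=(f+t)v$, $t\ge0$, have the same nodal set, so they belong to $\HH_N$ with $N=CA$. By Proposition \ref{p:poles} the functions
\[
f=\frac uv\qquad\text{and}\qquad\frac1{f+t}=\frac v{u+tv},\quad t\ge0,
\]
are holomorphic in one and the same ball $\BB_\rho$. Thus $f$ omits the ray $(-\infty,0]$ in $\BB_\rho$, and $|\Im\log f|<\pi$ there. The Borel--Carath\'eodory inequality on complex lines through the origin gives $|\log f-\log f(0)|\le2\pi$ in $\BB_{\rho/2}$. The theorem follows from the Cauchy estimates, after increasing the constant in the definition of $\rho$. \qed

\begin{proof}[Proof of Corollary \ref{c:entire}]
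We may assume that $\beta>1$. The function $\log\int_Sv(r\theta)^2d\theta$ is convex in $\log r$. Comparing its values at $r$ and $r^2$, we see that the doubling index of $v$ in $B_r$ is $O((\log r)^{\beta-1})$. The nodal volume of a harmonic function is bounded by a constant times its doubling index (\cite{DF}, see also \cite[Theorem 1.1]{LPS}), so
\[
r^{1-n}H^{n-1}(Z\cap B_r)=O\big((\log r)^{\beta-1}\big).
\]
We apply Theorem \ref{th:point} to $u(r\,\cdot)$ and $v(r\,\cdot)$ and obtain
\[
\sup_{B_{r/2}}|\nabla\log f|\le r^{-1}\exp\Big(O\big((\log r)^{2(\beta-1)/3}\log\log r\big)\Big).
\]
The right-hand side tends to zero, because $2(\beta-1)/3<1$.
\end{proof}

\section{The sharp gradient estimate in the mean}\label{s:mean}

\subsection{Non-real zeros on a line}
Let $W\not\equiv0$ be holomorphic in the disc $|z|<8$, with $|W|\le e^K\max_{|z|\le1}|W|$ and $K\ge1$. Let $z_j$ be its zeros in $|z|<4$, repeated according to multiplicity. By Jensen's formula and the Borel--Carath\'eodory inequality there are at most $CK$ of them, and
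\begin{equation}\label{eq:landau}
\frac{W'}{W}=\sum_j\frac1{z-z_j}+b,\qquad |b|+|b'|\le CK\ \text{ for }|z|\le2 .
\end{equation}
For real $x$ we put
\[
G(x)=\sum_{z_j\notin\R}\frac1{x-z_j},\qquad
P^\pm(x)=\sum_{\pm\Im z_j>0}\frac{|\Im z_j|}{|x-z_j|^2}.
\]
We fix a smooth function $\phi$, $0\le\phi\le1$, supported in $(-2,2)$ and equal to one on $[-3/2,3/2]$.

\begin{lemma}\label{l:line}
We have
\begin{equation}\label{eq:G}
\Re\int\phi\,G^2=4\int\phi\,P^+P^-+O(K^2).
\end{equation}
If $W$ has no zeros on $(-4,4)$, then also
\begin{equation}\label{eq:W}
\Re\int\phi\,\frac{W''}W=4\int\phi\,P^+P^-+O(K^2).
\end{equation}
\end{lemma}

\begin{proof}
If $\eta$ is supported in $(-2,2)$, its Cauchy integral $\mathcal C\eta(z)=\int\eta(x)(x-z)^{-1}dx$ is bounded by $C\|\eta\|_{C^1}$ off the real line, and $(\mathcal C\eta)'=\mathcal C(\eta')$. So for $z$ and $\zeta$ in the upper half-plane
\[
\left|\int\frac{\phi(x)\,dx}{(x-z)(x-\zeta)}\right|
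=\left|\frac{\mathcal C\phi(z)-\mathcal C\phi(\zeta)}{z-\zeta}\right|\le C,
\]
and the bound persists for $z=\zeta$. Let $\tilde G$ be obtained from $G$ by reflecting the poles of the lower half-plane into the upper one. Then $\int\phi\,\tilde G^2=O(K^2)$. On the real line
\[
\Re G=\Re\tilde G,\qquad \Im G=P^+-P^-,\qquad \Im\tilde G=P^++P^- .
\]
Hence $\Re G^2=\Re\tilde G^2+4P^+P^-$, which proves \eqref{eq:G}.

If there are no real zeros, then $W'/W=G+b$, and
\[
\int\phi\,\frac{W''}W=\int\phi\,G^2+\int(2\phi b-\phi')G+\int(\phi b^2-\phi'b).
\]
The last two integrals are $O(K^2)$, by the bound for Cauchy integrals and \eqref{eq:landau}.
\end{proof}

\subsection{Proof of Theorem \ref{th:mean}}
By Lemma \ref{l:reduce} and a covering argument it suffices to bound the integral over $B_1$ by $CN^2$ when $u,v\in\HH_N$. We normalize $\sup_{\BB_R}|u|=1$ and put $\chi(x)=\prod_k\phi(x_k)$.

Let $\ell$ be a line parallel to a coordinate axis that meets $[-2,2]^n$, parametrized by the corresponding coordinate. For $0\le\varepsilon\le1$ the restriction $W$ of $u+i\varepsilon$ to the complexification of $\ell$ satisfies the assumptions of the previous subsection with
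\[
K_\ell=2-\log\max_{[-1,1]}\big|u|_\ell\big| .
\]
This number is finite for almost every $\ell$ and does not depend on $\varepsilon$. Integrating over the lines of a fixed direction and using Lemma \ref{l:remez}, we get
\[
\int K_\ell^2\,d\ell\le C+C\int_{[-2,2]^n}\log^2|u|\le CN^2 .
\]

Let $P^\pm_{k,\varepsilon}$ be the functions $P^\pm$ formed for $u+i\varepsilon$ on the lines of the $k$th direction. For $\varepsilon>0$ there are no real zeros. We multiply \eqref{eq:W} by the remaining factors of $\chi$, integrate over the lines and sum over $k$. The result is
\[
0=\Re\int\chi\,\frac{\Delta u}{u+i\varepsilon}
=4\sum_{k=1}^n\int\chi\,P^+_{k,\varepsilon}P^-_{k,\varepsilon}+O(N^2).
\]
Every term of the sum is non-negative, so each is at most $CN^2$. By Hurwitz's theorem $\liminf_{\varepsilon\to0}P^\pm_{k,\varepsilon}\ge P^\pm_{k,0}$. Since $u$ is real, the functions $P^+_{k,0}$ and $P^-_{k,0}$ coincide; we denote them by $P_k$. Fatou's lemma gives
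\begin{equation}\label{eq:P}
\int\chi\,P_k^2\le CN^2 .
\end{equation}

Fix $k$, and let $G_u$ and $b_u$ be the functions $G$ and $b$ for $u$ on the lines of the $k$th direction. The function $G_u$ is real, so \eqref{eq:G} and \eqref{eq:P} imply $\int\chi\,G_u^2\le CN^2$. To estimate its derivative, note that for non-real $z$
\[
\int_{-1}^1\frac{dx}{|x-z|^2}\le C+C\int\phi(x)\,\frac{(\Im z)^2}{|x-z|^4}\,dx .
\]
Indeed, both integrals are controlled by $1/|\Im z|$, the first from above and the second from below, if $|\Re z|\le5/4$ and $|\Im z|\le1/4$. Otherwise the left-hand side is bounded. Summing over the zeros and using \eqref{eq:P}, we obtain $\int_{B_1}|\partial_kG_u|\le CN^2$.

The same estimates hold for $v$. Since $f$ is analytic and positive, $u$ and $v$ have the same real zeros on each line, with the same multiplicities. By \eqref{eq:landau},
\[
\partial_k\log f=G_u-G_v+b_u-b_v .
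\]
Therefore $\int_{B_1}\left(|\partial_k\log f|^2+|\partial_k^2\log f|\right)\le CN^2$. The coordinate axes may be rotated, so this holds for the derivatives in every direction. The mixed derivatives are recovered by polarization. \qed

\section{Harmonic functions with common zeros in the plane}\label{s:plane}

\subsection{A Herglotz formula}
Let $\Omega\subset\C$ be a simply connected domain and let $v\not\equiv0$ be harmonic in $\Omega$, with $Z=Z(v)\ne\emptyset$. We denote by $\F$ the cone of harmonic functions that have the same sign as $v$ at every point. By \cite{LM1}, each harmonic function with nodal set $Z$ lies in $\F$ or in $-\F$. Let $\T$ be the unit circle.

\begin{theorem}\label{th:herglotz}
There is a meromorphic function $\Theta$ in $\Omega$ with $\{|\Theta|<1\}=\{v>0\}$ and $\{|\Theta|=1\}=Z$ that has the following property. Let $E=\T\setminus\Theta(\Omega)$. Then the formula
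\begin{equation}\label{eq:herglotz}
w=\int_EK_a\,d\mu(a),\qquad K_a=\Re\frac{a+\Theta}{a-\Theta},
\end{equation}
is a bijection between non-zero finite positive measures $\mu$ on $E$ and functions $w\in\F$. In particular, a non-constant ratio exists if and only if $E$ contains at least two points.
\end{theorem}

For $Z=\emptyset$ and $\Omega=\D$ this is the classical Herglotz formula, with $\Theta(z)=z$. For each $w\in\F$ we choose a holomorphic function $F_w$ with $\Im F_w=w$. The next lemma is a variant of Weyl's construction of analytic configurations.

\begin{lemma}\label{l:surface}
There are a connected Riemann surface $X$, an anticonformal involution $\sigma$ of $X$, a holomorphic map $H:\Omega\to X$ and holomorphic functions $\Phi_w$ on $X$ such that:
\begin{enumerate}
\item[(i)] $F_w=\Phi_w\circ H$, $\Phi_w\circ\sigma=\overline{\Phi_w}$, and all the functions $\Im\Phi_w$ have the same sign;
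\item[(ii)] near each zero of $\Im\Phi_v$ there is a coordinate $t$ in which $\sigma(t)=\bar t$ and $\Im\Phi_v=\Im t$;
\item[(iii)] the set $X^+=\{\Im\Phi_v>0\}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider families $P=(P_w)_{w\in\F}$ of functions holomorphic in a common disc $|t|<\varepsilon$, such that $P_v$ is not constant and the family separates the points of the disc. We identify two families if near the origin they differ by a conformal change of $t$ that fixes the origin. Let $Y$ be the set of classes. Moving the center of a family maps its disc injectively into $Y$, and we take these maps as charts. The transition maps are conformal by definition.

Let us check that $Y$ is Hausdorff. If two distinct classes $[P]$ and $[Q]$ cannot be separated, then $P(t_j)=Q(s_j)$ for some $(t_j,s_j)\to(0,0)$ with $(t_j,s_j)\ne(0,0)$. We may assume that $P_v=a+t^k$ and $Q_v=a+s^l$. Along a subsequence $t_j=\tau_j^l$ and $s_j=\omega\tau_j^k$, where $\omega$ is a fixed root of unity and $\tau_j\ne0$. Hence $P(\tau^l)=Q(\omega\tau^k)$ for all small $\tau$. Both families separate points, so $k=l$ and $[P]=[Q]$, a contradiction.

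We put $\Phi_w([P])=P_w(0)$ and let $\sigma[P]$ be the class of $t\mapsto\overline{P(\bar t)}$. Near $x\in\Omega$ choose a coordinate $z$ with $F_v=F_v(x)+z^k$. The $k$th roots of unity $\omega$ such that $F_w(\omega z)\equiv F_w(z)$ for all $w$ form a group of some order $l$. Then $F_w(z)=P_w(z^l)$. For each of the other $k$th roots of unity $\omega$, some difference $F_w(\omega z)-F_w(z)$ has an isolated zero at the origin. So $P$ separates the points of a small disc, and we set $H(x)=[P]$. In these coordinates $H$ is the map $z\mapsto z^l$.

Let $X=H(\Omega)\cup\sigma H(\Omega)$. This is an open subset of $Y$, and (i) holds on it. Suppose that $\Im\Phi_v$ vanishes at $[P]\in X$, and let $P_v=a+t^k$. For real $t$ the function $P_v$ is real, and by (i) so are all the $P_w$. Thus $\sigma(t)=\bar t$ in this chart. In particular every zero of $\Im\Phi_v$ in $X$ is fixed by $\sigma$. So $\Im t^k$ vanishes only for real $t$, and $k=1$. This proves (ii). The connected sets $H(\Omega)$ and $\sigma H(\Omega)$ both contain $H(Z)$, so $X$ is connected. Finally, let $U$ be a component of $X^+$. By (ii) the set $\overline U\cup\sigma\overline U$ is open and closed in $X$, and (iii) follows.
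\end{proof}

\begin{proof}[Proof of Theorem \ref{th:herglotz}]
The surface $X^+$ carries a non-constant positive harmonic function, so it has a universal covering $\pi:\D\to X^+$. On $X^+$ we consider the local branches $\theta$ of $\pi^{-1}$, and on $\sigma X^+$ the functions $1/\overline{\theta\circ\sigma}$. Take a coordinate disc as in (ii) and a branch $\theta$ on its upper half. When a point approaches the diameter, it leaves every compact subset of $X^+$, and so $|\theta|\to1$. By the Schwarz reflection principle $\theta$ extends meromorphically to the whole disc, with $\theta=1/\overline{\theta\circ\sigma}$.

Thus the germs of all these functions form an unbranched covering of $X$. Since $\Omega$ is simply connected, the monodromy theorem gives a meromorphic function $\Theta$ in $\Omega$ that is locally of the form $\theta\circ H$. By construction $1-|\Theta|$ has the same sign as $v$, and $\pi\circ\Theta=H$ on $\{v>0\}$.

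Let $w\in\F$. The positive harmonic function $\tilde w=\Im\Phi_w\circ\pi$ is the Poisson integral of a positive measure $\mu$ on $\T$, and $w=\tilde w\circ\Theta$ on $\{v>0\}$. Suppose that $a=\Theta(x)\in\T$. The image under $\Theta$ of a small closed disc about $x$ contains a neighborhood of $a$, and $w$ vanishes on $\Theta^{-1}(\T)$. Hence $\tilde w$ tends to zero on an arc around $a$. This shows that $\mu$ is supported on the compact set $E$. Now both sides of \eqref{eq:herglotz} are harmonic in $\Omega$ and agree on $\{v>0\}$, so they agree everywhere.

Conversely, for $a\in E$ the function $K_a$ is harmonic and has the sign of $1-|\Theta|$. So every non-zero positive measure on $E$ gives an element of $\F$. The measure is unique, because $w$ determines its Poisson integral on an open subset of $\D$.
\end{proof}

\subsection{Proof of Theorem \ref{th:plane}}
Let $a$ and $b$ be distinct points of $E$. Choose a unimodular constant $\gamma$ so that $\zeta\mapsto\gamma(b-\zeta)/(a-\zeta)$ maps $\T$ onto the extended real line. Since $\Theta$ omits $a$ and $b$, there is a holomorphic function $L$ in $\D$ with
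\[
e^L=\gamma\,\frac{b-\Theta}{a-\Theta}.
\]
Then $K_a/K_b=e^{2\Re L}$ and $Z=\{\Im L\in\pi\Z\}$. The function $\Im L$ is constant on each component of $Z$. Hence its range is an interval that contains at most $m$ points of $\pi\Z$, and the length of this interval is at most $(m+1)\pi$. The Schwarz lemma for maps into a strip gives $|L'(z)|\le2(m+1)/(1-|z|^2)$. Therefore
\begin{equation}\label{eq:extreme}
\left|\nabla\log\frac{K_a}{K_b}(z)\right|\le\frac{4(m+1)}{1-|z|^2},\qquad a,b\in E .
\end{equation}

Let $\mu$ and $\mu'$ be the measures that represent $u$ and $v$. Outside $Z$ we have
\[
\nabla\log f=\frac{\nabla u}u-\frac{\nabla v}v
=\iint\left(\nabla\log\frac{K_a}{K_b}\right)\frac{K_aK_b}{uv}\,d\mu(a)\,d\mu'(b).
\]
At each point $K_aK_b(uv)^{-1}d\mu\,d\mu'$ is a probability measure. So \eqref{eq:extreme} implies the first inequality of the theorem outside $Z$, and by continuity everywhere. The second follows by integration along a radius.

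To see that the constants are sharp, let $\Psi=\left(i\frac{1+z}{1-z}\right)^{m+1}$, $u=\Im\Psi$ and $v=-\Im(1/\Psi)$. The common nodal set consists of $m$ disjoint arcs, and $f=|\Psi|^2$. Both inequalities become equalities on $[0,1)$. \qed

\begin{remark}\label{r:length}
By the coarea formula there is $r\in(3/4,1)$ such that $Z$ crosses the circle $|z|=r$ transversally in at most $4H^1(Z)$ points. By the maximum principle every component of $Z\cap B_r$ reaches this circle. So for $n=2$ Theorem \ref{th:plane} gives the linear bound $|\nabla\log f|\le CA$ in $B_{1/2}$.
\end{remark}

\section{Concluding remarks}

\subsection{Topology of the nodal set in higher dimensions}
Theorem \ref{th:plane} is a planar phenomenon, as the following examples show.

\begin{example}
For $n\ge3$ let $v=\Re(x_1+ix_2)^N$ and let $u=|x-e_3|^{2-n-2N}v$ be its Kelvin transform about the point $e_3$. The common nodal set is connected, while $|\nabla\log f(0)|=2N+n-2$.
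\end{example}

\begin{example}
In $\R^4=\C^2$ let $u=\Im(z_1e^{Nz_2})$ and $v=\Im(z_1e^{-N\bar z_2})$. Then $f=e^{2N\Re z_2}$. There are only two nodal domains in the unit ball, since the sets $\{\pm u>0\}$ are fibered by half-discs over the disc $|z_2|<1$.
\end{example}

\subsection{The linear pointwise estimate}
The exponent $2/3$ in Theorem \ref{th:point} comes from balancing Lemmas \ref{l:first} and \ref{l:second}, and we have no reason to think that it is optimal. Theorem \ref{th:mean} and Remark \ref{r:length} suggest that Proposition \ref{p:poles} holds with $\rho=c/N$. This would give $|\nabla\log f|\le CA$ in every dimension. No larger radius is possible, as the positive factor of $\cosh Nx_1\cos Nx_2$ shows.

\subsection{Entire harmonic functions}
The linear estimate would extend Corollary \ref{c:entire} to all $v$ with $\log\max_{B_r}|v|=o(r)$. In the plane this is true, in agreement with \cite{S}. Indeed, for $\Omega=\C$ the set $E$ of Theorem \ref{th:herglotz} has at most two points by Picard's theorem. If it has two, every function in $\F$ has the form $\Im(c_1e^{L}-c_2e^{-L})$ with real $c_1,c_2$ and a non-constant entire function $L$, and so it grows at least exponentially. For $n\ge3$ we do not know the answer even for functions of order zero.

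\begin{thebibliography}{ZZZZ}

\bibitem{BC} Marcel Brelot and Gustave Choquet, Polyn\^omes harmoniques et polyharmoniques, Second colloque sur les \'equations aux d\'eriv\'ees partielles, Bruxelles, 1954.

\bibitem{B} Alexander Brudnyi, Local inequalities for plurisubharmonic functions, Ann. of Math. 149 (1999), 511--533.

\bibitem{DF} Harold Donnelly and Charles Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, Invent. Math. 93 (1988), 161--183.

\bibitem{F} Gabriele Fioravanti, A priori regularity estimates for ratio of solutions to elliptic equations with a product structure of two-dimensional nodal sets, arXiv:2605.23666.

\bibitem{K} Oliver D. Kellogg, On bounded polynomials in several variables, Math. Z. 27 (1928), 55--64.

\bibitem{LL} Fanghua Lin and Zhengjiang Lin, Boundary Harnack principle on nodal domains, Sci. China Math. 65 (2022); arXiv:2106.08524.

\bibitem{LM1} Alexander Logunov and Eugenia Malinnikova, On ratios of harmonic functions, Adv. Math. 274 (2015), 241--262.

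\bibitem{LM2} Alexander Logunov and Eugenia Malinnikova, Ratios of harmonic functions with the same zero set, Geom. Funct. Anal. 26 (2016), 909--925.

\bibitem{LPS} Alexander Logunov, Lakshmi Priya and Andrea Sartori, Almost sharp lower bound for the nodal volume of harmonic functions, Comm. Pure Appl. Math. 77 (2024); arXiv:2303.07165.

\bibitem{M} Dan Mangoubi, A gradient estimate for harmonic functions sharing the same zeros, Electron. Res. Announc. Math. Sci. 21 (2014), 62--71.

\bibitem{Mur} B. H. Murdoch, A theorem on harmonic functions, J. London Math. Soc. 39 (1964), 581--588.

\bibitem{R} Hermann Render, Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions, Duke Math. J. 142 (2008), 313--352.

\bibitem{S} Kenneth Stephenson, Analytic functions sharing level curves and tracts, Ann. of Math. 123 (1986), 107--144.

\bibitem{TTV} Susanna Terracini, Giorgio Tortone and Stefano Vita, A priori regularity estimates for equations degenerating on nodal sets, arXiv:2404.06980.

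\bibitem{W} Zhehui Wang, Sharp lower bounds for the volumes of nodal and positivity sets of harmonic functions, arXiv:2609.11444.

\end{thebibliography}
\end{document}
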